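\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Co}{Co}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{Covariant bi-differential operators, the Bessel operator and the Rodrigues formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clerc's Rodrigues formula for the covariant bi-differential operators on a simple real Jordan algebra is deduced from two elementary identities for a single differential operator of order two.
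\end{abstract}

\section*{Introduction}

A \emph{symmetry breaking differential operator} intertwines the restriction of a representation to a subgroup with a representation of that subgroup. When the subgroup is the diagonal in $G\times G$, one speaks of a \emph{covariant bi-differential operator}. The Rankin-Cohen brackets are the basic example, for $G=SL(2,\mathbb R)$. Generalizations have been studied by several methods, see for instance \cite{bc,bck,c1,c2,kp,pz}.

Let $V$ be a simple real Jordan algebra, with dimension $n$, rank $r$ and determinant $\det$. As in \cite{bck,c1}, let $G$ be the twofold covering of the proper conformal group of $V$. It acts on $V$ by rational maps. For $(\lambda,\epsilon)\in\mathbb C\times\{\pm\}$, the degenerate principal series of $G$ in the noncompact picture is
\[
\pi_{\lambda,\epsilon}(g)f(x)=a(g^{-1},x)^{-\lambda,\epsilon}f\big(g^{-1}(x)\big)\ ,
\]
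where $u^{s,+}=|u|^s$, $u^{s,-}=\sgn(u)|u|^s$, and $a$ is the cocycle recalled in Section 1. For instance, $SL(2r,\mathbb R)$ acts on $V=\Mat(r,\mathbb R)$ by $x\mapsto(\alpha x+\beta)(\gamma x+\delta)^{-1}$, with cocycle $\det(\gamma x+\delta)$. For a function $f$ on $V\times V$, put $\res f(x)=f(x,x)$.

The purpose of this article is to give a short proof of the following theorem of J.-L. Clerc \cite{c1}.

\begin{theorem}\label{main}
Let $k\in\mathbb N$.
\smallskip

i) For all $s,t\in\mathbb C$, there is a polynomial $c^{(k)}_{s,t}$ on $V\times V$ which satisfies
\begin{equation}\label{rod}
\det\Big(\frac{\partial}{\partial \xi}-\frac{\partial}{\partial \zeta}\Big)^k(\det \xi)^{s+k}(\det \zeta)^{t+k}=c^{(k)}_{s,t}(\xi,\zeta)\,(\det \xi)^s(\det \zeta)^t\ .
\end{equation}

ii) For all $(\lambda,\epsilon),(\mu,\eta)\in\mathbb C\times\{\pm\}$, the operator
\[
B^{(k)}_{\lambda,\mu}=\res\circ\, c^{(k)}_{\lambda-\frac nr,\mu-\frac nr}\Big(\frac{\partial}{\partial x},\frac{\partial}{\partial y}\Big)
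\]
is covariant: for every $g\in G$,
\begin{equation}\label{cov}
B^{(k)}_{\lambda,\mu}\circ\big(\pi_{\lambda,\epsilon}(g)\otimes\pi_{\mu,\eta}(g)\big)=\pi_{\lambda+\mu+2k,\epsilon\eta}(g)\circ B^{(k)}_{\lambda,\mu}\ .
\end{equation}
\end{theorem}

As usual, \eqref{rod} is meant for invertible $\xi,\zeta$, and \eqref{cov} at the points where $g^{-1}$ is defined. We take \eqref{rod} as the definition of a \emph{rational} function $c^{(k)}_{s,t}$ and proceed as follows.
\bigskip

\centerline{THE FUNCTION SOLVES AN EQUATION OF ORDER TWO}
\medskip

\centerline{THE EQUATION RULES OUT POLES}
\medskip

\centerline{THE SAME EQUATION GIVES THE COVARIANCE}
\bigskip

The original proof rests on the \emph{source operator} of S. Ben Sa\"id, Clerc and Kh. Koufany \cite{bck}, surveyed in \cite{bck2}. There, part $i)$ comes from a generalized Leibniz formula, the decomposition of the space spanned by the derivatives of $\det$, and Bernstein identities for all the minors. Part $ii)$ uses Knapp-Stein operators and the functional equations of local zeta integrals, which depend on the type of $V$. It then requires two symbolic calculi and a recurrence relation for the symbols.

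Clerc later gave a shorter proof of the covariance for Euclidean $V$, in the holomorphic setting \cite{c2}. It takes $i)$ from the earlier work, computes the adjoint of $B^{(k)}_{\lambda,\mu}$ between weighted Bergman spaces through the Laplace transform, tests it on coherent states, and ends with an analytic continuation. R. Nakahama \cite{n} obtained Rodrigues formul\ae\ for other symmetric pairs, again with the Laplace transform.

In the proof below, both parts follow from one scalar differential equation, and that equation comes from Cramer's rule for the gradient of $\det$. No integral transform, function space or Bernstein identity is involved, and all simple real Jordan algebras are treated together. The source operator is neither used nor constructed.

Several ingredients are known. The operator of order two is the trace of the \emph{Bessel operator} of H. Dib \cite{d} and J. Faraut and A. Kor\'anyi \cite[Section XV.2]{fk}. Its behaviour under multiplication by powers of $\det$ (Proposition \ref{gauge}) belongs to that theory, and its relation to the conformal Lie algebra can be found in \cite{hkm}. We reprove what we need. Expressing covariance by differential equations for the symbol is the principle of the \emph{F-method} of T. Kobayashi and M. Pevzner \cite{k,kp}. Our identities \eqref{reflect} and \eqref{shift} are infinitesimal counterparts of the two building blocks of the source operator in \cite{bc,bck}, namely the Knapp-Stein operators and the multiplication by $\det(x-y)$. What is added here is that these identities show in one line that the Rodrigues expression solves the equation, and that the classical indicial argument for regular singularities then forces it to be a polynomial.

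Section 1 collects the textbook facts which are taken for granted. The two identities are proved in Section 2. Parts $i)$ and $ii)$ are proved in Sections 3 and 4, and Section 5 illustrates the result in ranks one and two.

\section{A simple real Jordan algebra and its conformal group}

\subsection{The determinant}

Let $\one$ be the unit of $V$ and $\tr$ its trace. The polynomial $\det$ is homogeneous of degree $r$, vanishes exactly at the non-invertible elements, and satisfies $\det(\one+\tau x)=1+\tau\tr x+O(\tau^2)$. Put $L(x)y=xy$, $P(x)=2L(x)^2-L(x^2)$ and $\iota(x)=-x^{-1}$.

The symmetric form $(x,y)=\tr(xy)$ is nondegenerate. It is used to define the gradient $\nabla$, the adjoint $\ell^*$ of a linear map $\ell$, and the operator attached to a polynomial $p$, by $p(\frac{\partial}{\partial x})e^{(x,\xi)}=p(\xi)e^{(x,\xi)}$. Write $\partial_vf=(v,\nabla f)$. Functions and polynomials are complex valued.

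The following identities are standard (an element is assumed invertible whenever the formula requires it):
\begin{gather}
(xy,z)=(x,yz),\qquad \Tr L(x)=\frac nr\tr x,\label{assoc}\\
\nabla\det(x)=(\det x)\,x^{-1}\qquad\text{(Cramer's rule)},\label{cramer}\\
D\iota(x)=P(x)^{-1},\quad \iota\circ P(u)=P(u)^{-1}\circ\iota,\quad \det\big(P(u)x\big)=(\det u)^2\det x.\label{inv}
\end{gather}
See \cite[Propositions II.3.1, II.3.3, II.4.3 and III.4.2]{fk}. Some of them are stated there for Euclidean algebras. They carry over to $V$, because $V_{\mathbb C}$ is either simple or the sum of two simple ideals with the same dimension and rank, and a simple complex Jordan algebra has a Euclidean real form \cite[Theorem VIII.5.2]{fk}.

By \eqref{cramer}, $\tr(x^{-1})=\partial_\one\det(x)/\det x$. This fraction is in lowest terms.

\begin{lemma}\label{coprime}
The polynomials $\det$ and $\partial_\one\det$ are coprime.
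\end{lemma}

\begin{proof}
Take a Jordan frame $e_1,\dots,e_r$ of $V_{\mathbb C}$ and let $x_0=\sum_j je_j$, so that $\det(x_0+\tau\one)=\prod_j(\tau+j)$. A nonconstant common factor $q$ divides $\det$, so it is homogeneous and $q(\one)\neq0$. Hence $\tau\mapsto q(x_0+\tau\one)$ has a root. This would be a multiple root of $\prod_j(\tau+j)$, which is impossible.
\end{proof}

\subsection{The conformal group}

The \emph{structure group} $\Str(V)$ is the closed subgroup of those $\ell\in GL(V)$ for which $\iota\circ\ell=(\ell^*)^{-1}\circ\iota$. It contains $P(u)$ for $u$ invertible, is stable under $\ell\mapsto\ell^*$, and has a character $\chi$ such that
\begin{equation}\label{chi}
\det(\ell x)=\det(\ell^*x)=\chi(\ell)\det x
\end{equation}
(see \cite[Section VIII.2]{fk}). The \emph{conformal group} $\Co(V)$ is the group of rational maps generated by $\Str(V)$, the translations $n_v:x\mapsto x+v$ and $\iota$. We say that $g\in\Co(V)$ is defined at $x$ if it is regular at $x$ with invertible differential. Then $Dg(x)\in\Str(V)$, by \eqref{inv}, the chain rule and continuity. Put
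\[
J(g,x)=\chi\big(Dg(x)\big)=\det\big(Dg(x)\one\big)\ .
\]
This is a rational function of $x$, and $J(gh,x)=J(g,h(x))J(h,x)$.

From the definition of $G$ and $a$ in \cite{bck} we only use that $G$ acts through elements of $\Co(V)$, and that $a(g,\cdot)$ is a continuous real function which satisfies, wherever $g$ is defined,
\begin{equation}\label{aJ}
a(g,x)^{-2}=J(g,x)\ .
\end{equation}

\section{The Bessel operator}

For $s\in\mathbb C$, define a differential operator with polynomial coefficients in the variable $\xi\in V$ by
\[
\A_sf=\Div\big(\xi\,\nabla f+sf\,\one\big)=\Div(\xi\,\nabla f)+s\,\partial_\one f\ ,
\]
where $\xi\,\nabla f$ is the Jordan product of $\xi$ and $\nabla f(\xi)$. On $V\times V$, with variables $(\xi,\zeta)$, let $\A_{s,t}$ be the sum of $\A_s$ acting on $\xi$ and $\A_t$ acting on $\zeta$. Notice that $\A_{s,t}1=0$. Put also
\[
\Omega=\det\Big(\frac{\partial}{\partial \xi}-\frac{\partial}{\partial \zeta}\Big),\qquad w_{s,t}(\xi,\zeta)=(\det\xi)^s(\det\zeta)^t\ .
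\]
The powers are taken on the invertible elements, with any fixed local determination of $\log\det$.

\begin{proposition}\label{gauge}
For $s,t,l,m\in\mathbb C$,
\begin{equation}\label{conj}
\A_{s,t}\circ w_{l,m}=w_{l,m}\circ\Big(\A_{s+2l,t+2m}+l(l+s)\tr(\xi^{-1})+m(m+t)\tr(\zeta^{-1})\Big)\ .
\end{equation}
In particular,
\begin{equation}\label{reflect}
\A_{-s,-t}\circ w_{s,t}=w_{s,t}\circ\A_{s,t}\ .
\end{equation}
\end{proposition}

\begin{proof}
The two variables can be treated separately. By \eqref{cramer}, the gradient of $(\det\xi)^l$ is $l(\det\xi)^l\xi^{-1}$. Hence, with $Z=\xi\,\nabla f+(l+s)f\,\one$,
\[
\A_s\big((\det\xi)^lf\big)=\Div\big((\det\xi)^lZ\big)=(\det\xi)^l\big(\Div Z+l\,(\xi^{-1},Z)\big)\ .
\]
Now $\Div Z=\A_{s+l}f$, and $(\xi^{-1},Z)=\partial_\one f+(l+s)\tr(\xi^{-1})f$ by \eqref{assoc}. As $\A_{s+l}+l\,\partial_\one=\A_{s+2l}$, this gives \eqref{conj}.
\end{proof}

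On a second copy of $V\times V$, with variables $(x,y)$, consider the first order operator
\[
X_{\lambda,\mu}=(x^2,\nabla_x)+(y^2,\nabla_y)+\lambda\tr x+\mu\tr y\ ,
\]
and let $E=e^{(x,\xi)+(y,\zeta)}$.

\begin{proposition}
Let $s,t\in\mathbb C$, $\lambda=s+\frac nr$ and $\mu=t+\frac nr$. Then
\begin{align}
\A_{s,t}E&=X_{\lambda,\mu}E\ ,\label{dual}\\
\Omega\circ\A_{s,t}&=\A_{s+1,t+1}\circ\Omega\ .\label{shift}
\end{align}
\end{proposition}

\begin{proof}
The first identity follows from \eqref{assoc}, since
\[
\A_se^{(x,\xi)}=\Div\big(e^{(x,\xi)}(x\xi+s\one)\big)=\big((x,x\xi)+s\tr x+\Tr L(x)\big)e^{(x,\xi)}\ .
\]
Next, let $M=\det(x-y)$, so that $\Omega E=ME$. As $x^2-y^2=(x-y)(x+y)$, formulas \eqref{cramer} and \eqref{assoc} give
\[
X_{0,0}M=\big((x-y)^{-1},(x-y)(x+y)\big)M=(\tr x+\tr y)M\ .
\]
Therefore $X_{\lambda,\mu}\circ M=M\circ X_{\lambda+1,\mu+1}$. Operators in $(x,y)$ commute with operators in $(\xi,\zeta)$, so \eqref{dual} yields
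\[
\Omega\,\A_{s,t}E=X_{\lambda,\mu}(ME)=M\,X_{\lambda+1,\mu+1}E=\A_{s+1,t+1}\,\Omega E\ .
\]
A differential operator is determined by its action on the exponentials, and \eqref{shift} follows.
\end{proof}

\section{The Rodrigues formula}

Define
\[
c^{(k)}_{s,t}=w_{-s,-t}\,\Omega^kw_{s+k,t+k}\ .
\]
As $\Omega^k$ has order $rk$, the Leibniz rule shows that $w_{rk,rk}\,c^{(k)}_{s,t}$ is a polynomial in $(s,t,\xi,\zeta)$, which does not depend on the determination of the logarithms.

\begin{proposition}\label{equation}
For all $s,t\in\mathbb C$, we have $\A_{s,t}\,c^{(k)}_{s,t}=0$.
\end{proposition}

\begin{proof}
Use \eqref{reflect}, then \eqref{shift} $k$ times, then \eqref{reflect} again:
\begin{align*}
w_{s,t}\,\A_{s,t}\,c^{(k)}_{s,t}&=\A_{-s,-t}\,\Omega^kw_{s+k,t+k}=\Omega^k\A_{-s-k,-t-k}\,w_{s+k,t+k}\\
&=\Omega^k\big(w_{s+k,t+k}\,\A_{s+k,t+k}1\big)=0\ .\qedhere
\end{align*}
\end{proof}

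\begin{theorem}\label{poly}
The function $c^{(k)}_{s,t}(\xi,\zeta)$ is a polynomial in $(s,t,\xi,\zeta)$. In particular, part i) of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
First fix $s,t\notin\mathbb Z$. Write $c^{(k)}_{s,t}=w_{-l,-m}\,p$, where $p$ is a polynomial, $l,m\geq0$ are integers and $l+m$ is minimal. By Proposition \ref{equation} and \eqref{conj},
\[
\A_{s-2l,t-2m}\,p+l(l-s)\frac{\partial_\one\det(\xi)}{\det\xi}\,p+m(m-t)\frac{\partial_\one\det(\zeta)}{\det\zeta}\,p=0\ .
\]
Clearing denominators, we see that $\det\xi$ divides $l(l-s)\,\partial_\one\det(\xi)\,(\det\zeta)\,p$. It is coprime to $\det\zeta$, and to $\partial_\one\det(\xi)$ by Lemma \ref{coprime}. If $l>0$, it therefore divides $p$, against minimality. So $l=0$, and in the same way $m=0$.

Now consider the class of $w_{rk,rk}\,c^{(k)}_{s,t}$ in the vector space $\mathbb C[\xi,\zeta]/(w_{rk,rk})$. It is a polynomial function of $(s,t)$ which vanishes for $s,t\notin\mathbb Z$. Hence all its coefficients vanish, which is the assertion.
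\end{proof}

We also need the behaviour of these polynomials under $\Str(V)$, acting diagonally on $V\times V$. The computation is that of \cite[Section 2.1]{c2}. By the chain rule, for a polynomial $p$ and a linear map $\ell$,
\begin{equation}\label{chain}
p(\partial)(f\circ\ell)=\big((p\circ\ell^*)(\partial)f\big)\circ\ell\ .
\end{equation}

\begin{lemma}\label{semi}
For $\ell\in\Str(V)$, we have $c^{(k)}_{s,t}\circ\ell=\chi(\ell)^k\,c^{(k)}_{s,t}$.
\end{lemma}

\begin{proof}
Both sides are polynomial in $(s,t)$, so assume $s,t\in\mathbb N$. By \eqref{chain} and \eqref{chi}, $\Omega^k(f\circ\ell)=\chi(\ell)^k(\Omega^kf)\circ\ell$. For $f=w_{s+k,t+k}$ this reads
\[
\chi(\ell)^{s+t+2k}\,c^{(k)}_{s,t}\,w_{s,t}=\chi(\ell)^{s+t+k}\,(c^{(k)}_{s,t}\circ\ell)\,w_{s,t}\ .\qedhere
\]
\end{proof}

\section{The covariance of the bi-differential operators}

Fix $\lambda,\mu\in\mathbb C$ and $k\in\mathbb N$. Let $s=\lambda-\frac nr$, $t=\mu-\frac nr$ and $B=B^{(k)}_{\lambda,\mu}$.

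\begin{lemma}\label{origin}
For every smooth function $f$ near $(0,0)$, we have $(BX_{\lambda,\mu}f)(0)=0$.
\end{lemma}

\begin{proof}
The left hand side is a linear combination of derivatives of $f$ at $(0,0)$, so it is enough to take $f=E$. By \eqref{dual} and Proposition \ref{equation},
\[
(BX_{\lambda,\mu}E)(0)=\A_{s,t}\big((BE)(0)\big)=\A_{s,t}\,c^{(k)}_{s,t}=0\ .\qedhere
\]
\end{proof}

For $g\in\Co(V)$, put
\[
T_gf(x,y)=|J(g,x)|^{\frac\lambda2}\,|J(g,y)|^{\frac\mu2}\,f\big(g(x),g(y)\big)\ ,
\]
so that $T_{gh}=T_hT_g$.

\begin{proposition}\label{local}
Let $g\in\Co(V)$ be defined at $x$. For every smooth function $f$ near $(g(x),g(x))$,
\begin{equation}\label{C}
(BT_gf)(x)=|J(g,x)|^{\frac{\lambda+\mu}2}\,J(g,x)^k\,(Bf)\big(g(x)\big)\ .
\end{equation}
\end{proposition}

\begin{proof}
Call this statement $C(g,x)$. We begin with two remarks.
\smallskip

$(a)$ $C(h,x)$ and $C(g,h(x))$ together imply $C(gh,x)$, by the cocycle property of $J$.
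\smallskip

$(b)$ If $C(g,x)$ holds for $x$ in a nonempty open set, it holds wherever $g$ is defined. Indeed, after division by $|J(g,x)|^{\frac{\lambda+\mu}2}$, the difference of the two sides of \eqref{C} is a finite sum $\sum_\alpha R_\alpha(x)\,(\partial^\alpha f)(g(x),g(x))$. The $R_\alpha$ are rational functions, regular where $g$ is defined, and $C(g,x)$ says that they all vanish at $x$.
\smallskip

By $(a)$ and $(b)$, it suffices to consider the generators of $\Co(V)$. The statement holds for translations, because $B$ has constant coefficients. It holds for $\ell\in\Str(V)$, because \eqref{chain} and Lemma \ref{semi} give $B(f\circ\ell)=\chi(\ell)^k(Bf)\circ\ell$.

For the inversion, consider the one-parameter group $g_\tau=\iota\circ n_{\tau\one}\circ\iota$. Computing in the associative algebra $\mathbb R[x]$, we find
\begin{equation}\label{flow}
g_\tau(x)=x(\one-\tau x)^{-1},\qquad \tau g_\tau(x)=\iota(\tau x-\one)-\one\ .
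\end{equation}
So $g_\tau$ fixes $0$, and $J(g_\tau,x)=\det(\one-\tau x)^{-2}$ by \eqref{inv}. In particular
\[
g_\tau(x)=x+\tau x^2+O(\tau^2),\qquad J(g_\tau,x)=1+2\tau\tr x+O(\tau^2)\ .
\]
With the group law, this gives $\frac{d}{d\tau}T_{g_\tau}f=X_{\lambda,\mu}T_{g_\tau}f$ near $(0,0)$, for $0\leq\tau\leq1$. By Lemma \ref{origin}, $(BT_{g_\tau}f)(0)$ does not depend on $\tau$. As $J(g_1,0)=1$, this proves $C(g_1,0)$.

By \eqref{flow}, $\iota=n_\one\circ g_1\circ n_\one$, so $(a)$ gives $C(\iota,-\one)$. For $u$ invertible, $\iota=P(u)^{-1}\circ\iota\circ P(u)^{-1}$ by \eqref{inv}, and $P(u)^{-1}(-u^2)=-\one$. So $(a)$ gives $C(\iota,-u^2)$. The points $-u^2$ fill a neighbourhood of $-\one$, because the differential of $u\mapsto u^2$ at $\one$ is $2\Id$. Remark $(b)$ completes the proof.
\end{proof}

\begin{theorem}
The relation \eqref{cov} holds for all $g\in G$ and $\epsilon,\eta\in\{\pm\}$. In other words, part ii) of Theorem \ref{main} holds.
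\end{theorem}

\begin{proof}
Let $g^{-1}$ be defined at $x$. The function $a(g^{-1},\cdot)$ has a constant sign $\sigma$ near $x$. By \eqref{aJ}, near $(x,x)$,
\[
\big(\pi_{\lambda,\epsilon}(g)\otimes\pi_{\mu,\eta}(g)\big)f=\sigma^{0,\epsilon}\sigma^{0,\eta}\,T_{g^{-1}}f=\sigma^{0,\epsilon\eta}\,T_{g^{-1}}f\ .
\]
Apply $B$ and evaluate at $x$. By Proposition \ref{local} and \eqref{aJ}, the result is
\[
\sigma^{0,\epsilon\eta}\,|a(g^{-1},x)|^{-\lambda-\mu-2k}\,(Bf)\big(g^{-1}(x)\big)=\big(\pi_{\lambda+\mu+2k,\epsilon\eta}(g)Bf\big)(x)\ .\qedhere
\]
\end{proof}

\section{Two examples}

\subsection{The classical Rankin-Cohen brackets}

For $V=\mathbb R$ we have $n=r=1$, and
\[
\A_{\lambda-1,\mu-1}=\xi\frac{\partial^2}{\partial\xi^2}+\lambda\frac{\partial}{\partial\xi}+\zeta\frac{\partial^2}{\partial\zeta^2}+\mu\frac{\partial}{\partial\zeta}\ .
\]
Expanding \eqref{rod} by the binomial formula gives
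\[
c^{(k)}_{\lambda-1,\mu-1}(\xi,\zeta)=k!\sum_{j=0}^k(-1)^{k-j}\binom{\lambda+k-1}{j}\binom{\mu+k-1}{k-j}\xi^{k-j}\zeta^j\ .
\]
Up to a constant, this is the symbol of the $k$-th Rankin-Cohen bracket. In this case Proposition \ref{equation} is the equation which leads to the Jacobi polynomials in \cite{kp}.

\subsection{Conformally covariant operators on $\mathbb R^n$}

For $n\geq2$, let $V=\mathbb R\oplus\mathbb R^{n-1}$ with the product
\[
(x_1,x')(y_1,y')=(x_1y_1-x'\cdot y',\ x_1y'+y_1x')\ .
\]
Then $r=2$, $\det x=|x|^2$ and $\det(\frac{\partial}{\partial x})=\frac14\Delta$, where $\Delta$ is the Laplacian. For $k=1$, formula \eqref{rod} gives
\[
c^{(1)}_{s,t}(\xi,\zeta)=(t+1)\big(t+\tfrac n2\big)|\xi|^2-2(s+1)(t+1)\,\xi\cdot\zeta+(s+1)\big(s+\tfrac n2\big)|\zeta|^2\ .
\]
With $s=\lambda-\frac n2$ and $t=\mu-\frac n2$, one recovers, up to a constant, the symbol obtained in \cite[Section 5.2]{c1} by restricting the source operator to the diagonal.

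\end{document}
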